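\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Upper tails for subcomplex counts]
{A short proof of the upper tail bounds for subcomplex counts in
multi-parameter simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the number of copies of a fixed complex in the
multi-parameter random simplicial complex, and give an elementary proof
of the upper tail bounds of Samorodnitsky and Owada. The linear
programming and entropy arguments of the original proof are replaced by
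taking a union of randomly relabelled copies of one complex. We also show
that the original bounds can fail when a probability parameter below the
top dimension stays away from $0$ and $1$. We prove them as stated
outside this range, and with a corrected exponent inside it.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A simplicial complex records interactions within groups of vertices of
any size, under the rule that every part of an interacting group
interacts as well. Several random complexes extend the
Erd\H{o}s--R\'enyi graph to this setting. In the \emph{clique complex}
only the edges are random (\cite{kahle}), and in the
\emph{Linial--Meshulam--Wallach complex} only the simplices of the top
dimension are (\cite{lm,mw}). Both are special cases of the
\emph{multi-parameter complex} of \cite{cf}, which has a probability
parameter $p_j$ for each dimension $j$. Limit theorems such as those of
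\cite{ost} describe what this complex typically looks like. The upper
tail problem asks how unlikely it is to contain many more copies of a
given complex $G$ than expected.

For random graphs, \cite{jor} found the logarithm of this probability up
to a factor of order $\log(1/p)$. Their exponent is defined through the
largest number of copies of a graph that fit into given numbers of
vertices and edges. They evaluated this extremal parameter by a linear
program, building on \cite{alon} and \cite{fk}. Uniform hypergraphs were
treated by \cite{dpr}, and the moment method behind the upper bound was
developed further by \cite{jr}, \cite{hh} and \cite{hms}. The extension
to the multi-parameter complex is Theorem 3.3 of \cite{so}, on which
their estimates for simplex counts and Betti numbers rest. Its proof
evaluates the extremal parameter by a blow-up construction, linear
programming duality, a random partition and Shearer's entropy lemma. It
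then perturbs an optimal solution to show that the parameter grows at a
definite rate.

The present paper rests on the observation that this growth can be seen
without evaluating anything. A union of $t$ randomly relabelled copies of
a sparse complex has at most $t$ times as many simplices and, on average,
at least $t/2$ times as many copies of a given subcomplex. After that,
the tail bounds need only Markov's inequality. Overlaying randomly
permuted copies is a classical device, used for instance in Ramsey theory
by \cite{ar}, but we have not seen it applied to the extremal parameter.
The plan of using a high moment for the upper bound and a planted
structure for the lower bound is that of \cite{jor} and \cite{so}. We
carry out the planting with a first moment only, as in \cite{hms}.

One qualification is necessary. Theorem 3.3 of \cite{so} is stated for
all $p_1,\dots,p_k$, where $k=\dim G$, and in that generality it is
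false: each of its two bounds fails for a filled triangle and suitable
constant parameters. We therefore prove a version that allows all
parameters (Theorem \ref{t:main}). It gives the original bounds, with the
original exponent, unless the first $p_j$ different from $1$ has $j<k$
and exceeds a positive constant (Corollary \ref{c:so}). This covers
random graphs, the Linial--Meshulam--Wallach complex, and the regime
$p_j=n^{-\alpha_j}$ of all the applications in \cite{so}.

The rest of the paper has three parts. Section \ref{s:model} sets up the
model and the counting problem. Section \ref{s:tails} contains the tail
bounds and their complete proofs. Section \ref{s:triangles} gives the two
counterexamples.

\section{The multi-parameter complex and its subcomplex counts}
\label{s:model}

We write $s_j(F)$ for the number of $j$-simplices of a complex $F$. Fix a
complex $G$ of dimension $k\ge1$, and put
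\[
v=s_0(G),\qquad s=\max_{1\le j\le k}s_j(G).
\]
Throughout, $n\ge v$ and $p_1,\dots,p_k\in(0,1]$, since otherwise there
are no copies of $G$ to count. Constants never depend on $n$ or on the
$p_j$.

Let $K_{k,n}$ be the complex of all simplices of dimension at most $k$ on
$[n]=\{1,\dots,n\}$. For $j=1,\dots,k$, mark each of its $j$-simplices
with probability $p_j$, all independently. The multi-parameter complex
$K=K(n;p_1,\dots,p_k)$ consists of the $n$ vertices and of those
simplices whose faces of positive dimension, including the simplex
itself, are all marked. Thus, for every subcomplex $F$ of $K_{k,n}$,
\[
\P(F\subseteq K)=w(F):=\prod_{j=1}^k p_j^{s_j(F)}.
\]
We use the notation $w$ for subcomplexes of $G$ as well.

Let $N_{o,n}(G)$ be the number of ordered copies of $G$ in $K$, that is,
of injections $\varphi$ from the vertices of $G$ to $[n]$ with
$\varphi(G)\subseteq K$. Its mean is $\mu_{o,n}(G)=(n)_v\,w(G)$, where
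$(n)_v=n(n-1)\cdots(n-v+1)$. From now on $\varphi$ is a uniformly random
injection, independent of $K$, and $\P_\varphi,\E_\varphi$ average over
$\varphi$ alone. Put
\[
Y=\frac{N_{o,n}(G)}{(n)_v}=\P_\varphi\bigl(\varphi(G)\subseteq K\bigr).
\]
For $\vep>0$, the probability to be estimated is
\[
T(\vep):=\P\bigl(N_{o,n}(G)\ge(1+\vep)\mu_{o,n}(G)\bigr)
=\P\bigl(Y\ge(1+\vep)w(G)\bigr).
\]

Both bounds on $T(\vep)$ come from one identity. For a subcomplex $F$ of
$K_{k,n}$, let $\varphi^{-1}F$ be the subcomplex of $G$ formed by the
simplices that $\varphi$ maps into $F$. Then
$w(F\cup\varphi(G))=w(F)w(G)/w(\varphi^{-1}F)$, so
\begin{equation}\label{e:id}
\E[Y\mid F\subseteq K]
=\frac{\E_\varphi\bigl[w(F\cup\varphi(G))\bigr]}{w(F)}
=w(G)\,\E_\varphi\Bigl[\frac1{w(\varphi^{-1}F)}\Bigr].
\end{equation}

\section{Bounds on the upper tail}\label{s:tails}

For an integer $m\ge0$, call a subcomplex $F$ of $K_{k,n}$
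\emph{$m$-small} if $s_j(F)\le m\,s_j(G)$ for $j=1,\dots,k$. For a
non-empty subcomplex $H$ of $G$, the \emph{extremal parameter} $N_H(m)$
is the largest number of subcomplexes isomorphic to $H$ in an $m$-small
complex. In \cite{so} it is denoted by $N(n,ms_1(G),\dots,ms_k(G);H)$. We
work with its normalized form
\[
f_H(m):=\max_{F\ m\text{-small}}\P_\varphi\bigl(\varphi(H)\subseteq F\bigr)
=\frac{\#\mathrm{Aut}(H)\,N_H(m)}{(n)_{s_0(H)}},
\]
which is nondecreasing in $m$. We will repeatedly use the inequality
\begin{equation}\label{e:binom}
\binom nh\ge\Bigl(\frac nh\Bigr)^h\ge\frac{n^h}{v^v},\qquad 1\le h\le v.
\end{equation}
Set $A=2sv^v$. The next lemma takes the place of Proposition 3.1 and
Lemma 3.2 in \cite{so}, and of Lemma 2.1 in \cite{jor}.

\begin{lemma}\label{l:grow}
Let $H$ be a subcomplex of $G$ with $\dim H\ge d\ge1$. If $m\ge0$ and
$t\ge1$ are integers with $Atm\le n^{d+1}$, then
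\[
f_H(tm)\ge\frac t2\,f_H(m).
\]
\end{lemma}

\begin{proof}
Let $F$ be an $m$-small complex attaining $x=f_H(m)$, and let
$\tau_1,\dots,\tau_t$ be independent uniform permutations of $[n]$. The
complex $\tau_1F\cup\dots\cup\tau_tF$ is $tm$-small. For each value of
$\varphi$, the events $\varphi(H)\subseteq\tau_iF$ are independent and
have probability $x$. Averaging over $\varphi$ and the permutations, we
get
\[
f_H(tm)\ge1-(1-x)^t\ge\frac{tx}{1+tx}.
\]
On the other hand, $H$ has a $d$-simplex, and its image under $\varphi$
is a uniform $(d+1)$-subset of $[n]$. So, by \eqref{e:binom},
$f_H(tm)\le tms/\binom n{d+1}\le1/2$. Together the two estimates give
$tx\le1$, and the first one then gives $f_H(tm)\ge tx/2$.
\end{proof}

Let $\Psi_{H,n}=n^{s_0(H)}w(H)$. Since
$1\le\#\mathrm{Aut}(H)\le s_0(H)!$, it follows from \eqref{e:binom} that
\begin{equation}\label{e:compare}
\frac{N_H(m)}{\Psi_{H,n}}\le\frac{f_H(m)}{w(H)}
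\le v^v\,\frac{N_H(m)}{\Psi_{H,n}}.
\end{equation}
Put $D=\binom n{k+1}/s_k(G)$. The exponent of \cite{so}, and its variants
for $d=1,\dots,k$, are the integers
\begin{align*}
M^*&=\max\bigl\{1\le m\le D:\ N_H(m)\le\Psi_{H,n}
\text{ for all non-empty }H\subseteq G\bigr\},\\
M_d&=\max\bigl\{1\le m\le\min(D,n^{d+1}):\ N_H(m)\le\Psi_{H,n}
\text{ for all }H\subseteq G,\ \dim H\ge d\bigr\}.
\end{align*}
The maximum of an empty set is taken to be $1$. Finally, let
\[
\lambda=\prod_{j=1}^kp_j,\qquad
\pi_d=\prod_{j=1}^dp_j^{s_j(G)}\quad(\pi_0=1),\qquad
c=c(\vep,G)=\frac1{2A\lceil4+2\vep\rceil}.
\]

\begin{theorem}\label{t:main}
Let $\vep>0$ and $d\in\{1,\dots,k\}$.

\textup{(i)} For every $\eta>0$ there is $C=C(\eta,G)>0$ such that, if
$(1+\vep)\pi_{d-1}\ge1+\eta$, then
\[
T(\vep)\le\exp\{-CM_d\}.
\]

\textup{(ii)} There is $B=B(\vep,G)>0$ such that, if $M_d\le cn^{d+1}$ or
$(1+\vep)\pi_d\le1$, then
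\[
T(\vep)\ge\lambda^{BM_d}.
\]
\end{theorem}

The bounds of \cite{so} are the case $d=q$, where $q$ is the least $j$
with $p_j<1$, and $q=k$ if there is no such $j$.

\begin{corollary}\label{c:so}
Let $\vep>0$, and suppose that $q=k$, or $p_q\le c$, or
$M^*\le cn^{q+1}$. Then
\begin{equation}\label{e:so.up}
T(\vep)\le\exp\{-C(\vep,G)M^*\}.
\end{equation}
If, in addition, $(1+\vep)\mu_{o,n}(G)$ is at most $(n)_v$, the number of
ordered copies of $G$ in $K_{k,n}$, then
\begin{equation}\label{e:so.low}
T(\vep)\ge\Bigl(\prod_{j=1}^kp_j\Bigr)^{B(\vep,G)M^*}.
\end{equation}
\end{corollary}

\begin{remark}\label{r:scope}
Theorem 3.3 of \cite{so} asserts \eqref{e:so.up}, and \eqref{e:so.low}
with an extra factor $1/4$ and for $n\ge2k+1$, without the supposition in
the first sentence of the corollary. Section \ref{s:triangles} shows that
neither bound survives its removal.

Theorem \ref{t:main} also applies in the range left out by the corollary.
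If $(1+\vep)\pi_k>1$, then $T(\vep)=0$. Otherwise, take the least $d$
with $(1+\vep)\pi_d\le1$ and put $\eta=(1+\vep)\pi_{d-1}-1>0$. Then both
parts apply, and
\[
C(\eta,G)\,M_d\le-\log T(\vep)\le B(\vep,G)\,M_d\log(1/\lambda).
\]
Our $C(\eta,G)$ is of order $\eta^2$ for small $\eta$, so we do not claim
matching bounds along sequences for which $\eta\to0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
We begin with (i). Let $L$ be the number of subcomplexes of $G$, and put
\[
t=\lceil4Lv^v/\eta\rceil,\qquad r=\lceil M_d/(At)\rceil.
\]
For every subcomplex $H$ of $G$ with $\dim H\ge d$ we have
\[
f_H(r-1)\le\frac{2v^v}t\,w(H)\le\frac{\eta}{2L}\,w(H).
\]
Indeed, $f_H(0)=0$, which settles the case $r=1$. If $r\ge2$, then
$1<At(r-1)<M_d\le n^{d+1}$, so Lemma \ref{l:grow}, monotonicity and
\eqref{e:compare} give
$\frac t2f_H(r-1)\le f_H(M_d)\le v^vw(H)$.

Now let $F$ be $(r-1)$-small. If $\varphi^{-1}F$ has no $d$-simplex, then
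$w(\varphi^{-1}F)\ge\pi_{d-1}$. Any other value $H$ of $\varphi^{-1}F$
has probability at most $f_H(r-1)$. Hence
\begin{equation}\label{e:step}
\E_\varphi\Bigl[\frac1{w(\varphi^{-1}F)}\Bigr]
\le\frac1{\pi_{d-1}}+\sum_{\dim H\ge d}\frac{f_H(r-1)}{w(H)}
\le\frac{1+\eta/2}{\pi_{d-1}}.
\end{equation}
Take independent copies $\varphi_1,\dots,\varphi_r$ of $\varphi$. The
union of fewer than $r$ of the complexes $\varphi_i(G)$ is $(r-1)$-small.
Adding them one at a time and using \eqref{e:id} and \eqref{e:step}, we
obtain
\[
\E[Y^r]=\E\bigl[w\bigl(\varphi_1(G)\cup\dots\cup\varphi_r(G)\bigr)\bigr]
\le\Bigl(w(G)\,\frac{1+\eta/2}{\pi_{d-1}}\Bigr)^r.
\]
By Markov's inequality, $T(\vep)\le\bigl((1+\eta/2)/(1+\eta)\bigr)^r$.
This is (i), with $C=(At)^{-1}\log\bigl((1+\eta)/(1+\eta/2)\bigr)$.

We turn to (ii). Write $a=(1+\vep)w(G)$. If $a\le1$, then for any
subcomplex $F$ of $K_{k,n}$ and any $\delta\in(0,1]$,
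\begin{equation}\label{e:plant}
\E[Y\mid F\subseteq K]\ge a+\delta(1-a)
\quad\text{implies}\quad T(\vep)\ge\delta\,w(F).
\end{equation}
For $a<1$ this follows by taking conditional expectations in
$Y\le a+(1-a)\mathbf 1\{Y\ge a\}$. For $a=1$ the premise forces $Y=1$
whenever $F\subseteq K$.

Suppose first that $M_d\le cn^{d+1}$. Put $m=M_d+1$ and, this time,
$t=\lceil4+2\vep\rceil$. Then $Atm\le2AtM_d\le n^{d+1}$, and in
particular $m\le\min(D,n^{d+1})$ by \eqref{e:binom}. As $m>M_d$, some $H$
with $\dim H\ge d$ has $N_H(m)>\Psi_{H,n}$, and so $f_H(m)>w(H)$ by
\eqref{e:compare}. Lemma \ref{l:grow} provides a $tm$-small complex $F$
with
\[
\P_\varphi\bigl(\varphi(H)\subseteq F\bigr)\ge(2+\vep)w(H).
\]
On this event $w(\varphi^{-1}F)\le w(H)$, so \eqref{e:id} gives
$\E[Y\mid F\subseteq K]\ge(2+\vep)w(G)=a+w(G)$. Thus $a<1$, and
\eqref{e:plant} with $\delta=w(G)$ yields
\[
T(\vep)\ge w(G)w(F)\ge\lambda^{s(1+tm)}\ge\lambda^{3stM_d}.
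\]

Suppose next that $M_d>cn^{d+1}$, so that $(1+\vep)\pi_d\le1$ and
$a\le1$. Let $F$ be the union of the $d$-skeleton of $K_{k,n}$ and one
fixed copy of $G$. Then $w(G)/w(\varphi^{-1}F)\ge w(G)/\pi_d\ge a$ for
every $\varphi$, and this ratio equals $1$ for at least one $\varphi$. By
\eqref{e:id}, we may apply \eqref{e:plant} with
$\delta=1/(n)_v\ge e^{-vn}$. Since $w(F)\ge\lambda^{n^{d+1}+s}$ and
$\lambda^s\le\pi_d\le(1+\vep)^{-1}$, we get
\[
T(\vep)\ge e^{-vn}\lambda^{n^{d+1}+s}\ge\lambda^{bn^{d+1}}
\ge\lambda^{(b/c)M_d},
\qquad b=1+s+\frac{sv}{\log(1+\vep)}.
\]
As $b/c\ge3st$, the constant $B=b/c$ serves in both cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:so}]
A subcomplex $H$ of dimension less than $q$ has $w(H)=1$, so
$N_H(m)\le\Psi_{H,n}$ for all $m$. Therefore $M_q=\min(M^*,n^{q+1})$.

Each of the three hypotheses implies $M^*\le n^{q+1}$. This is immediate
for the first and the third. If $p_q\le c$, let $H$ be a $q$-simplex of
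$G$ together with its faces. For $m\ge n^{q+1}$ the $q$-skeleton of
$K_{k,n}$ is $m$-small, and then
\[
N_H(m)=\binom n{q+1}\ge\frac{n^{q+1}}{v^v}>n^{q+1}p_q=\Psi_{H,n}.
\]
So $M_q=M^*$ in all three cases.

Since $\pi_{q-1}=1$, part (i) of the theorem with $d=q$ and $\eta=\vep$
gives \eqref{e:so.up}. Part (ii) with $d=q$ gives \eqref{e:so.low}, once
we check its hypothesis. If $q=k$, then $(1+\vep)\pi_k\le1$ is the
assumption on $\mu_{o,n}(G)$. If $p_q\le c$, then
$(1+\vep)\pi_q\le(1+\vep)c\le1$. In the third case, $M_q\le cn^{q+1}$.
\end{proof}

\section{Filled triangles at constant probabilities}\label{s:triangles}

In this section $G$ is a $2$-simplex together with its faces, so $k=2$.
The parameters $p_1,p_2,\vep$ are fixed, and $n\to\infty$.

\begin{example}[The upper bound]\label{x:up}
Let $p_1=9/10$, $p_2=1$ and $\vep=1/3$. A subcomplex $H$ of $G$ without
edges has $N_H(m)\le n^{s_0(H)}=\Psi_{H,n}$. Every other subcomplex has
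at least two automorphisms, so
\[
N_H(m)\le\tfrac12n^{s_0(H)}\le p_1^3\,n^{s_0(H)}\le\Psi_{H,n}
\quad\text{for all }m.
\]
Hence $M^*=\binom n3$. However, $(1+\vep)p_1^3<1$, so the upper tail
event occurs as soon as all edges are present. This gives
$T(\vep)\ge(9/10)^{\binom n2}$, and \eqref{e:so.up} fails for large $n$,
whatever the positive constant.
\end{example}

\begin{example}[The lower bound]\label{x:low}
Let $p_1=1/3$, $p_2=1/12$ and $\vep=53$. Then
$(1+\vep)\mu_{o,n}(G)=\binom n3$, which does not exceed the number of
copies of $G$ in $K_{2,n}$, ordered or not. If $H$ is a single edge,
$n\ge4$ and $m\ge n^2$, then $N_H(m)=\binom n2>n^2/3=\Psi_{H,n}$. Hence
$M^*\le n^2$, and \eqref{e:so.low} would give $T(\vep)\ge36^{-Bn^2}$.
However, each $2$-simplex of $K$ accounts for six ordered copies of $G$.
The upper tail event therefore requires at least one sixth of all triples
to be marked, while each is marked with probability $1/12$. By the
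binomial tail bound of \cite{hoeffding},
\[
T(\vep)\le\exp\Bigl\{-\frac1{72}\binom n3\Bigr\}.
\]
So \eqref{e:so.low} fails for large $n$, with or without the factor
$1/4$.
\end{example}

Theorem \ref{t:main} gives the correct order in both examples. In the
first, both parts apply with $d=1$, and $M_1=n^2$ for large $n$. In the
second, both parts apply with $d=2$ and $\eta=1$. There $M_2$ is of order
$n^3$, because $N_G(m)\le m$ and $\Psi_{G,n}=n^3/324$.

\begin{remark}
The gap in \cite{so} is that their Lemma 3.2 is proved for
$k$-dimensional $H$ but is applied to subcomplexes of every positive
dimension. If $\dim H=j<k$, then $N_H(m)$ stops growing once
$m\ge n^{j+1}$. The exponent $M_d$ takes this into account. Filling in
the whole $d$-skeleton takes about $n^{d+1}$ simplices and multiplies the
expected count by exactly $1/\pi_d$, so it matters whether $1/\pi_d$
reaches $1+\vep$. A similar jump of the exponent, from $n$ to $n^2$, was
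found for rooted subgraph counts in Section 3 of \cite{jr}.
\end{remark}

\end{document}
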